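\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,upgreek}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bbK}{\mathbb K}
\newcommand{\Kred}{\mathbb K^{\mathrm{red}}}
\newcommand{\mfP}{\mathfrak P}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfH}{\mathsf H}
\newcommand{\Hc}{\mathsf H_{\mathrm{cov}}}
\newcommand{\Hm}{\mathsf H_{\mathrm m}}
\newcommand{\Ot}{\mathsf{Otto}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\target}{\uppi}

\begin{document}

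\title{A direct approach to Gaussians in the\\
Hellinger-Kantorovich-Boltzmann gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liero, Mielke, Tse, and Zhu showed that, for a Gaussian target, the
Hellinger-Kantorovich gradient flow of the relative Boltzmann entropy induces an
explicit gradient system for the covariance, mean, and mass of a Gaussian. We give
a short, self-contained proof of this theorem. A single pointwise identity for
quadratic potentials yields the reduced Onsager operator, its additive form, the
invariance of the Gaussian family, and the evolution equations.

We also give a short proof of their refined decay rates. The matrix that governs
the entropy dissipation has an inverse that solves a linear equation, so no
eigenvalues need to be followed in time. The resulting prefactor is optimal for the
mean, and it is bounded uniformly in the initial datum whenever transport is
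present. It cannot be omitted, which corrects the printed form of their decay
theorem.

\medskip\noindent
\emph{MSC (2020) Subject Classifications:} Primary: 49Q22. Secondary: 35Q49, 34D05.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian variational inference replaces a target measure $\target$ on $\R^d$ by a
Gaussian $\rho$ that makes the relative Boltzmann entropy
\[
\mathcal H_{\mathrm B}(\rho|\target)
=\int_{\R^d}\Big(\rho\log\frac\rho\target-\rho+\target\Big)\dd x
\]
small. One way to find such a Gaussian is to follow a gradient flow. For the
Wasserstein geometry of \cite{Ott01} this is done in \cite{LCBBR22}, and for the
Fisher-Rao geometry in \cite{CHHRS23,LaiChe26}. The Hellinger-Kantorovich geometry
\cite{LMS18} combines the two mechanisms, and its restriction to Gaussians is the
subject of Liero, Mielke, Tse, and Zhu \cite{LMTZ25}. This note gives simpler
proofs of the theorem they call their main result, the reduced gradient structure
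\cite[Thm.\,3.8]{LMTZ25}, and of their refined decay estimate
\cite[Thm.\,5.8]{LMTZ25}.

\paragraph{The gradient system and its Gaussian solutions}
Fix $\alpha,\beta\ge0$ with $\alpha+\beta>0$. The Onsager operator and the
gradient-flow equation are
\begin{equation}\label{eq:PDE}
\bbK(\rho)\xi=-\alpha\DIV(\rho\nabla\xi)+\beta\rho\,\xi,
\qquad \dot\rho=-\bbK(\rho)\log\frac\rho\target .
\end{equation}
Let $\sfG(\Sigma,m)$ be the normal density with covariance $\Sigma$ and mean $m$.
Scaled Gaussians are parametrized by
\[
\Psi(\sfp)=\kappa\,\sfG(\Sigma,m),\qquad
\sfp=(\Sigma,m,\kappa)\in\mfP:=\R^{d\times d}_{\mathrm{spd}}\times\R^d\times(0,\infty).
\]
The target is $\target=\Psi(\Gamma,n,\varkappa)$, and the reduced energy is
$\sfE(\sfp)=\mathcal H_{\mathrm B}(\Psi(\sfp)|\target)$. The relative entropy of
$\sfG(\Sigma,m)$ with respect to $\sfG(\Gamma,n)$ is $\sfH=\Hc(\Sigma)+\Hm(m)$, where
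\[
\Hc(\Sigma)=\tfrac12\tr(\Gamma^{-1}\Sigma-I)-\tfrac12\log\det(\Gamma^{-1}\Sigma),
\qquad \Hm(m)=\tfrac12(m{-}n)\cdot\Gamma^{-1}(m{-}n).
\]
The main theorem says that Gaussian solutions of \eqref{eq:PDE} are described by
\begin{subequations}\label{eq:ODE}
\begin{align}
\dot\Sigma&=\alpha\big(2I-\Gamma^{-1}\Sigma-\Sigma\Gamma^{-1}\big)
 +\beta\big(\Sigma-\Sigma\Gamma^{-1}\Sigma\big),\label{eq:ODE.a}\\
\dot m&=-(\alpha I+\beta\Sigma)\,\Gamma^{-1}(m-n),\label{eq:ODE.b}\\
\dot\kappa&=-\beta\kappa\big(\log(\kappa/\varkappa)+\sfH\big),\label{eq:ODE.c}
\end{align}
\end{subequations}
and that this is the gradient-flow equation of $(\mfP,\sfE,\Kred)$. Here $\Kred$ is
the reduction of $\bbK$ in the sense of \cite[Sec.\,6.1]{MaaMie20}, that is, the
operator characterized by \eqref{eq:min} below. It equals
$\alpha\Kred_\Ot+\beta\Kred_\He$, where for $\eta=(S,\mu,k)$
\begin{equation}\label{eq:Kred}
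\Kred_\Ot(\sfp)\eta=\Big(\frac2\kappa(S\Sigma+\Sigma S),\,\frac\mu\kappa,\,0\Big),
\qquad
\Kred_\He(\sfp)\eta=\Big(\frac2\kappa\Sigma S\Sigma,\,\frac{\Sigma\mu}\kappa,\,\kappa k\Big).
\end{equation}

\paragraph{Overview of the paper}
Section~\ref{se:red} proves the main theorem. In \cite{LMTZ25}, the system
\eqref{eq:ODE} is derived in natural parameters and then transformed. Separately,
$\Kred$ is computed from an abstract reduction theorem, Lagrange multipliers, and
fourth Gaussian moments. Global existence is obtained from a theorem on dissipative
operators. We replace the first two steps by the pointwise identity
\[
\bbK(\Psi(\sfp))\,\xi_\eta=\D\Psi(\sfp)\big[\Kred(\sfp)\eta\big]
\]
for quadratic potentials $\xi_\eta$, and the third by the decrease of $\Hc$. The
potentials themselves come from \cite[Sec.\,3.2]{LMTZ25}, where it is also observed
that $\bbK$ maps them to tangent vectors of the Gaussian family. A property of this
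kind was used earlier in \cite{CHHRS23} to identify Riemannian projection with
moment closure. The simplification is to write down this tangent vector and to
deduce everything from it.

Section~\ref{se:decay} proves that $\Hc$ and $\Hm$ decay with the rates
\begin{equation}\label{eq:rates}
\nu:=2a+\beta\quad\text{and}\quad\nu_{\mathrm m}:=2a+2\beta,
\qquad\text{where } a:=\alpha\,\nu_{\min}(\Gamma^{-1})
\end{equation}
and $\nu_{\min}$ denotes the smallest eigenvalue. As in \cite[Sec.\,5.2]{LMTZ25},
we insert a lower bound on the covariance into Gr\"onwall's lemma. There the bound
comes from the Hellmann-Feynman formula and a case distinction for the eigenvalues.
Here it is read off from a linear matrix equation. The estimate printed in
\cite[Thm.\,5.8]{LMTZ25} has no prefactor and is false in that form, whereas the
introduction of that paper correctly allows a constant. We prove the latter version
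with explicit constants, see Theorem~\ref{th:decay} and Remark~\ref{re:compare}.
Closely related are the closed formulas for mean, covariance, and entropy in
\cite{CruPat25}, and the additive decay rates for the symmetrized entropy, under
curvature assumptions, in \cite{CruPat26}.

No result of the works cited above is used in the proofs.

\section{Gradient structure on the parameter space}\label{se:red}

\subsection{Quadratic potentials}

Tangent and cotangent vectors of $\mfP$ are triples in
$\R^{d\times d}_{\mathrm{sym}}\times\R^d\times\R$, paired by
$\langle(S,\mu,k),(\hat\Sigma,\hat m,\hat\kappa)\rangle
=\tr(S\hat\Sigma)+\mu\cdot\hat m+k\hat\kappa$.
Fix $\sfp\in\mfP$ and write $\rho=\Psi(\sfp)$ and $y=x-m$. Let $H^1(\rho)$ be the
space of functions that lie in $L^2(\rho)$ together with their weak gradient. For
$\zeta,\xi\in H^1(\rho)$ set
\[
\langle\zeta,\bbK(\rho)\xi\rangle:=\int(\alpha\nabla\zeta\cdot\nabla\xi+\beta\zeta\xi)\,\rho\dd x,
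\qquad
\langle\D\Psi(\sfp)^*\zeta,v\rangle:=\int\zeta\,\D\Psi(\sfp)[v]\dd x .
\]
If $\xi$ is a polynomial, integration by parts turns the first integral into
$\int\zeta\,\bbK(\rho)\xi\dd x$. Gaussian decay justifies this, as well as the
differentiations under the integral sign below. Throughout, $\Kred$ is
\emph{defined} as $\alpha\Kred_\Ot+\beta\Kred_\He$ with \eqref{eq:Kred}.

Every polynomial of degree at most two can be written uniquely as
\[
\xi_\eta(x):=k+\frac1\kappa\big(\mu\cdot y+y\cdot Sy-\tr(S\Sigma)\big),
\qquad \eta=(S,\mu,k).
\]

\begin{lemma}[Lifting identities]\label{le:lift}
For every $\eta$ we have
\begin{equation}\label{eq:lift}
\D\Psi(\sfp)^*\xi_\eta=\eta
\qquad\text{and}\qquad
\bbK(\rho)\xi_\eta=\D\Psi(\sfp)\big[\Kred(\sfp)\eta\big].
\end{equation}
\end{lemma}

\begin{proof}
Keep $\xi_\eta$ fixed and let $\sfp'=(\Sigma',m',\kappa')$ vary. By the definition
of mean and covariance,
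\[
\int\xi_\eta\Psi(\sfp')\dd x=\kappa'k+\frac{\kappa'}\kappa
\Big(\mu\cdot(m'{-}m)+(m'{-}m)\cdot S(m'{-}m)+\tr\big(S(\Sigma'{-}\Sigma)\big)\Big).
\]
The derivative at $\sfp'=\sfp$ is $\eta$, which is the first identity.

Differentiating
$\log\Psi=\log\kappa-\frac12\log\det(2\pi\Sigma)-\frac12y\cdot\Sigma^{-1}y$ gives
\[
\frac1\rho\,\D\Psi(\sfp)[\hat\Sigma,\hat m,\hat\kappa]
=\frac{\hat\kappa}\kappa+\hat m\cdot\Sigma^{-1}y
+\frac12\,y\cdot\Sigma^{-1}\hat\Sigma\Sigma^{-1}y-\frac12\tr(\Sigma^{-1}\hat\Sigma).
\]
For $(\hat\Sigma,\hat m,\hat\kappa)=\Kred_\He\eta$ the right-hand side is
$\xi_\eta$. For $(\hat\Sigma,\hat m,\hat\kappa)=\Kred_\Ot\eta$ it is
\[
\frac1\kappa\big(\Sigma^{-1}y\cdot(\mu+2Sy)-2\tr S\big)
=-\nabla\log\rho\cdot\nabla\xi_\eta-\Delta\xi_\eta
=-\frac1\rho\DIV(\rho\nabla\xi_\eta).
\]
Adding these with weights $\beta$ and $\alpha$ gives the second identity.
\end{proof}

\subsection{The reduced Onsager operator and the ODE system}

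The next statement contains \cite[Thm.\,3.8]{LMTZ25}, together with the formula for
the reduced operator \cite[Lem.\,3.6]{LMTZ25} and the derivation of \eqref{eq:ODE}
on which that theorem rests.

\begin{theorem}[Reduced gradient system]\label{th:main}\leavevmode
\begin{enumerate}
\item[\rm(i)] The operator $\Kred(\sfp)$ is symmetric and positive semidefinite,
and it is definite if $\beta>0$. It is the reduction of $\bbK$, namely
\begin{equation}\label{eq:min}
\langle\eta,\Kred(\sfp)\eta\rangle
=\min\big\{\langle\xi,\bbK(\rho)\xi\rangle\ \big|\ \xi\in H^1(\rho),\
\D\Psi(\sfp)^*\xi=\eta\big\}.
\end{equation}
\item[\rm(ii)] For a $C^1$ curve $\sfp(t)$ in $\mfP$, the density $\Psi(\sfp(t))$
solves \eqref{eq:PDE} if and only if $\dot\sfp=-\Kred(\sfp)\D\sfE(\sfp)$. This
gradient-flow equation is the system \eqref{eq:ODE}.
\item[\rm(iii)] For every $\sfp(0)\in\mfP$, the system \eqref{eq:ODE} has a unique
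solution $\sfp\colon[0,\infty)\to\mfP$. Thus every Gaussian initial datum generates
exactly one global Gaussian solution of \eqref{eq:PDE}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:lift}, we have
$\langle\xi,\bbK\xi_\eta\rangle=\langle\D\Psi^*\xi,\Kred\eta\rangle$ for all
$\xi\in H^1(\rho)$. In particular,
$\langle\xi_{\eta'},\bbK\xi_\eta\rangle=\langle\eta',\Kred\eta\rangle$, so $\Kred$
inherits symmetry and positivity from $\bbK$. If $\D\Psi^*\xi=\eta$, then
\[
0\le\big\langle\xi-\xi_\eta,\bbK(\xi-\xi_\eta)\big\rangle
=\langle\xi,\bbK\xi\rangle-\langle\eta,\Kred\eta\rangle,
\]
with equality for the admissible choice $\xi=\xi_\eta$.

(ii) The function $\log(\rho/\target)$ is a polynomial of degree at most two, so it
equals some $\xi_\eta$. The chain rule and \eqref{eq:lift} give
$\D\sfE(\sfp)=\D\Psi^*\log(\rho/\target)=\eta$, and therefore
\[
\dot\rho+\bbK(\rho)\log\frac\rho\target
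=\D\Psi(\sfp)\big[\dot\sfp+\Kred(\sfp)\D\sfE(\sfp)\big].
\]
The map $\D\Psi(\sfp)$ is injective because its adjoint is onto. This proves the
equivalence.

To find $\eta$, note that $\xi_\eta$ has Hessian $2S/\kappa$, gradient $\mu/\kappa$
at $x=m$, and average $k$ under $\sfG(\Sigma,m)$. Reading off the same three
quantities from $\log(\rho/\target)$ gives
\[
\D\sfE(\sfp)=(S,\mu,k)=\Big(\frac\kappa2(\Gamma^{-1}-\Sigma^{-1}),\
\kappa\,\Gamma^{-1}(m-n),\ \log\frac\kappa\varkappa+\sfH\Big).
\]
Inserting this into \eqref{eq:Kred} yields \eqref{eq:ODE}.

(iii) The vector field is smooth, so there is a unique maximal solution. Since
$\D\Hc=S/\kappa$ and $\Kred$ is block diagonal, part (i) gives
$\frac{\mathrm d}{\mathrm dt}\Hc=-\frac1\kappa\langle(S,0,0),\Kred(S,0,0)\rangle\le0$.
Now $2\Hc$ is the sum of $s-1-\log s\ge0$ over the eigenvalues $s$ of
$\Gamma^{-1}\Sigma$, and this function tends to infinity as $s\to0$ or $s\to\infty$.
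Hence $\Sigma$ stays in a compact subset of $\R^{d\times d}_{\mathrm{spd}}$. Given
$\Sigma$, first $m$ and then $\log\kappa$ solve linear equations, so neither blows
up in finite time.
\end{proof}

\begin{remark}[Normalized Gaussians]
On probability measures one uses the spherical operator
$\xi\mapsto\bbK(\rho)(\xi-\int\xi\rho\dd x)$ and takes $\kappa=\varkappa=1$.
Subtracting the average turns $\xi_{(S,\mu,k)}$ into $\xi_{(S,\mu,0)}$, so
\eqref{eq:lift} holds with the mass components deleted. The same proof then
identifies \eqref{eq:ODE.a}--\eqref{eq:ODE.b} as the reduced gradient flow of
$\sfH$, which is \cite[Thm.\,3.11]{LMTZ25}.
\end{remark}

\section{Long-time decay of the entropy}\label{se:decay}

\subsection{A linear equation for the covariance}

Let $(\Sigma,m)$ solve \eqref{eq:ODE.a}--\eqref{eq:ODE.b}, and put
\[
B=\Gamma^{-1/2}\Sigma\,\Gamma^{-1/2},\quad z=\Gamma^{-1/2}(m-n),\quad
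M=2\alpha\Gamma^{-1}+\beta B,\quad L=2\alpha\Gamma^{-1}+\beta I .
\]
In the order of symmetric matrices, $M>0$ and $L\ge\nu I$, with $\nu$ from
\eqref{eq:rates}. The equations become
\begin{equation}\label{eq:Bz}
\dot B=\tfrac12\big(M(I-B)+(I-B)M\big),\qquad
\dot z=-(\alpha\Gamma^{-1}+\beta B)\,z .
\end{equation}
The initial covariance will enter only through
\[
b:=\min\{1,\nu_{\min}(B(0))\},\qquad \delta:=\beta(1-b),\qquad
q(t):=\nu-\delta+\delta\,\ee^{-\nu t}.
\]
Note that $q(0)=\nu$ and $q(t)\ge\nu-\delta=2a+\beta b>0$.

\begin{lemma}[Linearization and lower bound]\label{le:lin}
For all $t\ge0$ we have
\begin{equation}\label{eq:lin}
M(t)^{-1}=L^{-1}+\ee^{-Lt/2}\big(M(0)^{-1}-L^{-1}\big)\ee^{-Lt/2}
\end{equation}
and $\beta B(t)\ge\big(\beta+\dot q(t)/q(t)\big)I$.
\end{lemma}

\begin{proof}
Since $\beta(I-B)=L-M$, multiplying the first equation in \eqref{eq:Bz} by $\beta$
gives $\dot M=\frac12(ML+LM)-M^2$. Hence $N=M^{-1}$ solves the linear equation
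$\dot N=I-\frac12(LN+NL)$, and \eqref{eq:lin} follows.

Inversion reverses the order of positive definite matrices, and
$M(0)\ge L-\delta I>0$. With $\theta=\ee^{-\nu t}$, formula \eqref{eq:lin} therefore
gives
\[
M(t)^{-1}\le L^{-1}+\ee^{-Lt}\big((L-\delta I)^{-1}-L^{-1}\big)
\le(1-\theta)L^{-1}+\theta(L-\delta I)^{-1}.
\]
Inverting once more, we obtain $\beta(I-B(t))=L-M(t)\le f(L)$, where for $\ell\ge\nu$
\[
f(\ell):=\ell-\Big(\frac{1-\theta}\ell+\frac\theta{\ell-\delta}\Big)^{-1}
=\frac{\theta\delta}{1-(1-\theta)\delta/\ell}\le f(\nu)=-\frac{\dot q(t)}{q(t)} .
\qedhere
\]
\end{proof}

\begin{remark}[Choice of the stationary solution]
It is classical that a Riccati equation becomes linear if one subtracts a stationary
solution and inverts, see \cite{Rei72}. The explicit formulas in
\cite[Rem.\,2.3]{LMTZ25} and \cite{CruPat25} are centered at the equilibrium
$\Gamma$ and contain the inverse of a difference that may be indefinite or singular.
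For $\beta>0$, Lemma~\ref{le:lin} uses instead the stationary solution
$-\frac{2\alpha}\beta I$ of \eqref{eq:ODE.a}. The difference is then always positive
definite, and after rescaling it is the matrix $M$ that appears in the dissipation
below. For $\alpha=0$ one recovers the familiar linear equation for the precision
matrix, cf.\ \cite{CHHRS23,LaiChe26}.
\end{remark}

\subsection{Decay rates and the optimal prefactor for the mean}

\begin{theorem}[Refined decay estimate]\label{th:decay}
Let $K:=\dfrac{2a+\beta}{2a+\beta b}$. Every solution of
\eqref{eq:ODE.a}--\eqref{eq:ODE.b} satisfies, for all $t\ge0$,
\begin{equation}\label{eq:decay}
\Hc(\Sigma(t))\le K\,\ee^{-\nu t}\,\Hc(\Sigma(0)),\qquad
\Hm(m(t))\le K^2\,\ee^{-\nu_{\mathrm m}t}\,\Hm(m(0)).
\end{equation}
Moreover, $K\le b^{-\beta/\nu}$, and $K\le1+\beta/(2a)$ if $\alpha>0$. For no
$b\in(0,1]$ can $K^2$ be replaced by a smaller constant.
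\end{theorem}

\begin{proof}
We have $\Hc=\frac12\tr(B-I)-\frac12\log\det B$ and $\Hm=\frac12|z|^2$. The matrix
$J=B+B^{-1}-2I$ is positive semidefinite, and $\Hc\le\frac12\tr J$ because
$-\log s\le s^{-1}-1$. By Lemma~\ref{le:lin}, $M\ge(\nu+\dot q/q)I$, where
$\nu+\dot q/q=\nu(\nu-\delta)/q>0$. Thus \eqref{eq:Bz} and the lemma give
\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\Hc&=\tfrac12\tr\big((I-B^{-1})\dot B\big)
=-\tfrac12\tr(MJ)\le-(\nu+\dot q/q)\,\Hc,\\
\tfrac{\mathrm d}{\mathrm dt}\Hm&=-z\cdot(\alpha\Gamma^{-1}+\beta B)z
\le-(\nu_{\mathrm m}+2\dot q/q)\,\Hm .
\end{align*}
So $q\,\ee^{\nu t}\Hc$ and $q^2\ee^{\nu_{\mathrm m}t}\Hm$ are nonincreasing. Since
$q(0)/q(t)\le K$, this proves \eqref{eq:decay}. The weighted inequality of
arithmetic and geometric means gives
$1/K=\frac{2a}\nu+\frac\beta\nu b\ge b^{\beta/\nu}$, and $b>0$ gives
$K\le1+\beta/(2a)$.

For optimality, take $\Sigma(0)=b\Gamma$ and let $z(0)$ be an eigenvector of
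$\Gamma^{-1}$ for its smallest eigenvalue. Then $M(0)=L-\delta I$, and
\eqref{eq:lin} shows that $M(t)z(0)=(\nu+\dot q/q)z(0)$. As
$\dot z=-(M-\alpha\Gamma^{-1})z$, the vector $z(t)$ stays parallel to $z(0)$, and
\begin{equation}\label{eq:sharp}
\Hm(m(t))=\big(\nu/q(t)\big)^2\,\ee^{-\nu_{\mathrm m}t}\,\Hm(m(0)).
\end{equation}
Finally, $\nu/q(t)\to K$ as $t\to\infty$.
\end{proof}

\begin{remark}[Comparison with the original statement]\label{re:compare}
The inequality printed in \cite[Thm.\,5.8]{LMTZ25} is
\[
\sfH(\Sigma(t),m(t))\le\ee^{-\nu t}\Hc(\Sigma(0))+\ee^{-\nu_{\mathrm m}t}\Hm(m(0)).
\]
If $\beta=0$ or $\Sigma(0)\ge\Gamma$, then $K=1$ and this follows from
\eqref{eq:decay}. For $\beta>0$ it fails in general. Indeed, for $b<1$ and $t>0$ we
have $\nu/q(t)>1$, so \eqref{eq:sharp} contradicts it once $|z(0)|$ is large.

The two estimates that precede the theorem in \cite[Sec.\,5.2]{LMTZ25} do carry
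prefactors: $b^{-\beta/\nu}$ for the covariance and $b^{-2\beta/\nu_{\mathrm m}}$ for
the mean. The first estimate follows from $K\le b^{-\beta/\nu}$. The second prefactor
is too small in general: for $\alpha=0$ it equals $b^{-1}$, while the optimal
constant is $K^2=b^{-2}$. With $\nu$ in place of $\nu_{\mathrm m}$ in its exponent,
that estimate also follows from Theorem~\ref{th:decay}.
\end{remark}

\footnotesize
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{CHHRS23}

\bibitem[CHHRS23]{CHHRS23}
Y.~Chen, D.~Z.~Huang, J.~Huang, S.~Reich, and A.~M.~Stuart.
Gradient flows for sampling: mean-field models, Gaussian approximations and affine
invariance. arXiv:2302.11024, 2023.

\bibitem[CrP25]{CruPat25}
F.~R.~Crucinio and S.~Pathiraja.
An operator splitting analysis of Wasserstein--Fisher--Rao gradient flows.
arXiv:2511.18060, 2025.

\bibitem[CrP26]{CruPat26}
F.~R.~Crucinio and S.~Pathiraja.
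Preservation of log-concavity and convergence of Wasserstein--Fisher--Rao gradient
flows. arXiv:2609.18118, 2026.

\bibitem[LaC26]{LaiChe26}
Z.~Lai and Y.~Chen.
Affine invariant convergence of Fisher--Rao gradient flows and their discretizations
for Gaussian variational inference. arXiv:2612.16109, 2026.

\bibitem[LCBBR22]{LCBBR22}
M.~Lambert, S.~Chewi, F.~Bach, S.~Bonnabel, and P.~Rigollet.
Variational inference via Wasserstein gradient flows.
\emph{Adv. Neural Inf. Process. Syst.}, 35, 2022.

\bibitem[LMS18]{LMS18}
M.~Liero, A.~Mielke, and G.~Savar\'e.
Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between
positive measures. \emph{Invent. Math.}, 211, 969--1117, 2018.

\bibitem[LMTZ25]{LMTZ25}
M.~Liero, A.~Mielke, O.~Tse, and J.-J.~Zhu.
Evolution of Gaussians in the Hellinger-Kantorovich-Boltzmann gradient flow.
arXiv:2504.20400, 2025.

\bibitem[MaM20]{MaaMie20}
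J.~Maas and A.~Mielke.
Modeling of chemical reaction systems with detailed balance using gradient
structures. \emph{J. Stat. Phys.}, 181, 2257--2303, 2020.

\bibitem[Ott01]{Ott01}
F.~Otto.
The geometry of dissipative evolution equations: the porous medium equation.
\emph{Comm. Partial Differential Equations}, 26, 101--174, 2001.

\bibitem[Rei72]{Rei72}
W.~T.~Reid. \emph{Riccati Differential Equations}. Academic Press, 1972.

\end{thebibliography}
\end{document}
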